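\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Jur}{\mathbf{Jur}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\Nar}{\operatorname{Nar}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\JW}{{}^J\!W}
\newcommand{\defn}[1]{\textsl{#1}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Jurassian lattices and a Chung--Feller theorem]{Jurassian lattices and a Chung--Feller theorem for Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

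\begin{document}

\begin{abstract}
To every ordering of the generators of a finite Coxeter group $W$ we attach a subposet of the weak order. We show that it is a lattice whose Hasse diagram is the oriented graph of a simple polytope. For the orderings that define Schwob's minuscule middle orders, it consists of the elements whose inversion set is unchanged by packing. It is then congruence-uniform and extremal, it has $\Cat(W)$ elements, and its polytope has the face numbers of the generalized associahedron without always being one. These are the properties that Schwob expects of the lattices he calls Jurassian. The enumeration rests on a theorem about generalized associahedra, proved without the classification of root systems: for every minuscule coweight, the vertices can be partitioned into faces indexed by the orbit of this coweight. In type $A$, the resulting identity is the Chung--Feller theorem.
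\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Catalan number $\Cat(W)$ of a Weyl group counts the lower sets of its root poset, and also its clusters, which are the vertices of the generalized associahedron~\cite{FZ,CFZ,FR}. Reading's Cambrian lattices~\cite{Rea06,Rea07} bring the second family into the weak order. They are subposets of size $\Cat(W)$ whose Hasse diagrams are oriented graphs of the associahedron~\cite{HLT}.

Middle orders are distributive lattices lying between the weak and Bruhat orders. The first one was found by Bouvel, Ferrari, and Tenner~\cite{BFT}. Schwob~\cite{Sch} classified them in type $A$, and built \emph{minuscule middle orders} on other Weyl groups by cutting the root poset into minuscule posets. In the last section of~\cite{Sch}, he announces that these contain congruence-uniform and extremal subposets, which he names \emph{Jurassian lattices}. He conjectures that they have $\Cat(W)$ elements. He also observes that their Hasse diagrams appear to be regular, to be graphs of polytopes that are sometimes associahedra, and to contain an interval that behaves like a tilting poset.

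In this paper we construct subposets of the minuscule middle orders with all of these properties. They consist of the elements whose inversion set is already a lower set of the cut root poset. Since~\cite{Sch} gives no definition, we cannot certify that they are literally the lattices meant there, but we keep the name. The construction makes sense for any ordering of the generators of any finite Coxeter group, and it always gives a lattice realized by a simple polytope (Theorem~\ref{thm:polytope}). In the minuscule case, the lattice has $\Cat(W)$ elements and its descents follow the Narayana distribution (Theorem~\ref{thm:catalan}).

This count comes from a result on associahedra that does not involve middle orders (Theorem~\ref{thm:CF}). Let $\omega$ be a minuscule coweight. For $\mu\in W\omega$, let $Z(\mu)$ be the set of generators fixing $\mu$. We partition the vertices of the associahedron into faces indexed by $W\omega$, the face of index $\mu$ being an associahedron of type $W_{Z(\mu)}$. In particular,
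\begin{equation}\label{eq:intro}
\Cat(W)=\sum_{\mu\in W\omega}\Cat\big(W_{Z(\mu)}\big).
\end{equation}
For the first coweight of type $A$, this is the usual recurrence of the Catalan numbers. For the $k$-th one, it is the theorem of Chung and Feller~\cite{CF}: among the paths with $m$ up steps and $m$ down steps, those with exactly $2k$ steps below the axis are counted by the $m$-th Catalan number. In types $E_6$ and $E_7$, it is a sum over $27$ and $56$ weights. One proof covers all cases.

Several of our tools are borrowed. The condition defining our lattices is close to Reading's alignment~\cite{Rea07}, which M\"uhle and Williams extended to arbitrary reduced words~\cite{MW}. We describe clusters by subword complexes~\cite{KM,CLS}, and we follow a weight along a subword as in the work of Pilaud and Stump~\cite{PS}. The labeling of minuscule posets comes from Proctor and Stembridge~\cite{Pro,Ste}. Garver, Patrias, and Thomas~\cite{GPT} located these posets inside Auslander--Reiten quivers, and we use a combinatorial form of this picture. In type $A$, other Catalan lattices are known, such as the alt and cross Tamari lattices (see~\cite{ABC}). We do not compare them with ours.

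Section~\ref{sec:prelim} fixes notation and states the results that we quote. The lattices are constructed in Section~\ref{sec:construction}, and their polytopes in Section~\ref{sec:polytope}. Section~\ref{sec:CF} contains the partition of the associahedron. In Section~\ref{sec:properties} we derive the enumeration and the remaining properties.

\section{Notations and preliminaries}\label{sec:prelim}

\subsection{Lattices and polytopes}
The \defn{doubling} of an interval $[a,b]$ in a finite lattice $L$ is the subposet of $L\times\{0<1\}$ formed by the pairs $(x,1)$ with $x\ge a$, and the pairs $(x,0)$ with $x\in[a,b]$ or $x\not\ge a$. It is a lattice with one more join-irreducible and one more meet-irreducible than $L$. A finite lattice is \defn{congruence-uniform} if and only if it arises from a point by such doublings~\cite{Day}. It is \defn{extremal} if, for some $m$, it has a chain of length $m$, exactly $m$ join-irreducibles and exactly $m$ meet-irreducibles.

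A \defn{wall} of a complete fan is a cone of codimension one. A continuous function that is linear on each cone and strictly convex across each wall is the support function of a polytope with this normal fan. If the graph of a simple polytope is oriented by a linear form that is not constant on any edge, then its $h$-polynomial counts the vertices by indegree. See~\cite{Zie} for background.

\subsection{Coxeter groups}
Let $(W,S)$ be a finite Coxeter system of rank $n$ (see~\cite{BB}), with root system $\Phi$ spanning a Euclidean space $V$. Let $(\omega_r)_{r\in S}$ be the basis dual to the simple roots $(\alpha_r)_{r\in S}$, and let $C$ be the cone that it spans. The \defn{inversion set} $N(w)=\Phi^+\cap w(\Phi^-)$ consists of the positive roots that are negative inside the chamber $wC$. On $W$, the symbol $\le$ always denotes the right weak order, which is inclusion of inversion sets. A generator $r$ is a \defn{descent} of $w$ if $w\alpha_r<0$. Otherwise $N(wr)=N(w)\sqcup\{w\alpha_r\}$. We write $\des(w)$ for the number of descents, and $\supp(w)$ for the set of generators in a reduced word. We have $\omega_r\in wC$ if and only if $r\notin\supp(w)$.

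Throughout, $s$ is a generator, and we set
$$J=S\setminus\{s\},\qquad P=\Phi^+\setminus\Phi_J,\qquad \JW=\{v\in W:N(v)\subset P\}.$$
The group $W_J$ fixes $\omega_s$ and permutes $P$. Every element of $W$ factors uniquely as $uv$ with $u\in W_J$ and $v\in\JW$, and
\begin{equation}\label{eq:inv}
N(uv)=N(u)\sqcup uN(v).
\end{equation}
Crossing a wall orthogonal to a root of $\Phi_J$ amounts to left multiplication by an element of $W_J$. Therefore
\begin{equation}\label{eq:coset}
x\le y\ \text{ and }\ N(y)\setminus N(x)\subset\Phi_J\quad\Longrightarrow\quad W_Jx=W_Jy.
\end{equation}

For $v\in\JW$, we define
$$K(v)=\{t\in J:v^{-1}\alpha_t\text{ is simple}\},\qquad Z(v)=\{r\in S:v\alpha_r\in\Phi_J\}.$$
The set $Z(v)$ consists of the generators fixing $\mu=v^{-1}\omega_s$. Since $v^{-1}\Phi_J^+\subset\Phi^+$, the root $v\alpha_r$ is positive for $r\in Z(v)$. Then $\alpha_r$ is a nonnegative combination of the positive roots $v^{-1}\alpha_t$, $t\in J$, so it is one of them. Thus $v$ maps the simple roots indexed by $Z(v)$ onto those indexed by $K(v)$. In particular, $W_{K(v)}\cong W_{Z(v)}$ as Coxeter systems.

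\subsection{Minuscule roots}
When $W$ is a Weyl group, we take $\Phi$ crystallographic and order $\Phi^+$ as the root poset. Its cover relations add a simple root, so it is graded by the height $\hgt$. We call $s$ \defn{minuscule} if $\langle\omega_s,\beta\rangle\in\{-1,0,1\}$ for every root $\beta$. The poset $P$ has least element $\alpha_s$. If $W$ is irreducible with Coxeter number $h$, the greatest element of $P$ is the highest root $\theta$, of height $h-1$. The next lemma is classical~\cite{Pro,Ste}.

\begin{lem}\label{lem:heap}
Let $s$ be minuscule.
\begin{enumerate}
\item The map $N$ is a bijection from $\JW$ to the lower sets of $P$.
\item There is a labeling $\lambda:P\to S$ such that $\beta=v\alpha_{\lambda(\beta)}$ whenever $v\in\JW$ and $\beta$ is minimal in $P\setminus N(v)$.
\item If $\beta'$ covers $\beta$ in $P$, then $\lambda(\beta)$ and $\lambda(\beta')$ are adjacent in the Dynkin diagram.
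\end{enumerate}
\end{lem}

\begin{proof}
(1) Two comparable roots of $P$ differ by a nonnegative combination of the $\alpha_t$, $t\in J$, and these are positive inside $vC$. So $N(v)$ is a lower set. Conversely, let $M$ be a lower set of $P$. No sum of two of its elements is a root. If $\gamma\in M$ is a sum of two positive roots, then one of them lies in $P$, hence in $M$. So $M$ is closed and coclosed, and is therefore an inversion set.

(2) By (1), $\beta=v\alpha_r$ for some $r$. Let $v\alpha_{r'}$ be another minimal element of $P\setminus N(v)$. By (1), $vr$ and $vr'$ have a common upper cover, so $r$ and $r'$ commute and $\beta=vr'\alpha_r$. Every admissible $N(v)$ is reached by such steps from the set of elements strictly below $\beta$. Hence $r$ depends only on $\beta$.

(3) Choose $v$ such that $N(v)$ consists of the elements strictly below $\beta'$ other than $\beta$. Then $\beta'=v\lambda(\beta)\alpha_{\lambda(\beta')}$, so the two labels differ. If they commuted, $N(v)\cup\{\beta'\}$ would be an inversion set, although it is not a lower set.
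\end{proof}

We will use the following restatement. For $v\in\JW$ and $r\in S$, the number $\langle\omega_s,v\alpha_r\rangle$ equals $1$ if a minimal element of $P\setminus N(v)$ has label $r$, equals $-1$ if a maximal element of $N(v)$ has label $r$, and equals $0$ otherwise. In the first two cases, this element is $\pm v\alpha_r$.

\subsection{Cluster complexes}\label{sec:clusters}
The \defn{cluster complex} $\Delta(W)$ of~\cite{FZ} is the simplicial sphere dual to the generalized associahedron. It has $\Cat(W)$ facets, and its $h$-polynomial is the \defn{Narayana polynomial} $\Nar(W;q)$, see~\cite{FR}. Both are multiplicative over irreducible components.

For a word $Q$ in $S$, the facets of the \defn{subword complex} $\Delta(Q,w_0)$ are the complements of the sets of positions that spell a reduced word for the longest element $w_0$. Given a facet $I$, the positions outside $I$ are called \defn{used}. For a position $z$ with letter $r$, put $\rho(I,z)=g\alpha_r$, where $g$ is the product of the used letters before $z$. This root is positive if $z$ is used. We quote the following facts.

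\begin{enumerate}
\item[(F1)] The link of a face $F$ is $\Delta(Q\setminus F,w_0)$. If $\Delta(Q,w_0)$ has a facet, its $h$-polynomial is $\sum_I q^{\#\{z\in I\,:\,\rho(I,z)<0\}}$. This is the lexicographic shelling of~\cite{KM}, expressed with roots as in~\cite{CLS,PS}.
\item[(F2)] Let $c$ be a Coxeter element and $\mathbf w_0(c)$ the $c$-sorting word of $w_0$. Then $\Delta(c\,\mathbf w_0(c),w_0)\cong\Delta(W)$, and the letters of the prefix $c$ correspond to the negative simple roots~\cite{CLS}. For $Z\subset S$, those outside $Z$ form a face whose link is isomorphic to $\Delta(W_Z)$~\cite{FZ,Rea07}.
\item[(F3)] Commutations do not change a subword complex. Neither does removing the first letter $r$ and appending $w_0rw_0$. If $r$ is initial in $c$ and $c'=rcr$, this rotation turns $c\,\mathbf w_0(c)$ into $c'\,\mathbf w_0(c')$ up to commutations~\cite{CLS}.
\end{enumerate}

\section{Construction of the Jurassian lattices}\label{sec:construction}

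We first determine when the action of $u$ in~\eqref{eq:inv} is trivial.

\begin{lem}\label{lem:stab}
Let $u\in W_J$ and $v\in\JW$. Then $uN(v)=N(v)$ if and only if $\supp(u)\subset K(v)$.
\end{lem}

\begin{proof}
Let $t\in K(v)$, say $\alpha_t=v\alpha_r$. Then $tv=vr$ and $N(tv)=N(v)\sqcup\{\alpha_t\}$, so $tN(v)=N(v)$ by~\eqref{eq:inv}.

Conversely, assume that $uN(v)=N(v)$, so that $v\le uv$. By~\eqref{eq:coset}, a saturated chain from $v$ to $uv$ has the form $(u_iv)_i$ with $u_i\in W_J$. The set $N(u_i)=N(u_iv)\cap\Phi_J$ gains one root at each step, so $u_{i+1}=u_it$ with $t\in J$. Also $u_{i+1}v=u_ivr$ for some $r\in S$. Hence $tv=vr$, and $t\in K(v)$.
\end{proof}

\begin{defi}\label{def:jur}
Fix an ordering $s_1,\dots,s_n$ of $S$, and give every subset of $S$ the induced ordering. Put $\Jur(W)=\{e\}$ if $n=0$. Otherwise, with $s=s_1$, put
$$\Jur(W)=\{uv:\ u\in\Jur(W_J),\ v\in\JW,\ \supp(u)\subset K(v)\}.$$
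The \defn{Jurassian lattice} is this set with the weak order.
\end{defi}

From now on, an element of $\Jur(W)$ written $uv$ is factored in this way.

\begin{prop}\label{pr:lattice}
\leavevmode
\begin{enumerate}
\item In $\Jur(W)$, we have $N(uv)=N(u)\sqcup N(v)$. Hence $uv\le u'v'$ if and only if $u\le u'$ and $v\le v'$.
\item For every $K\subset S$, we have $\Jur(W)\cap W_K=\Jur(W_K)$.
\item $\Jur(W)$ is a lattice with least element $e$ and greatest element $w_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:stab}. We prove the others by induction on $n$.

(2) If $s\notin K$, use $\Jur(W)\cap W_J=\Jur(W_J)$. If $s\in K$, an element of $W_K$ has the same factorization $uv$ in $W_K$ as in $W$, and the set $K(v)$ computed in $W_K$ is $K(v)\cap K$.

(3) The element $v_0$ with $N(v_0)=P$ has $K(v_0)=J$, so $w_0\in\Jur(W)$. It remains to find meets. Let $uv,u'v'\in\Jur(W)$, and let $x=v\wedge v'$ in the weak order. Take $t\in K(v)\cap K(v')$, so that $tv\ge v$ and $tv'\ge v'$. Left multiplication by $t$ is an isomorphism from $[e,tw_0]$ onto $[t,w_0]$, so $tx=tv\wedge tv'\ge x$. Thus $tx$ covers $x$, which means that $t\in K(x)$. If $y$ is the meet of $u$ and $u'$ in $\Jur(W_J)$, we get $\supp(y)\subset K(x)$. By (1), $yx$ is the required meet.
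\end{proof}

Let $W$ be a Weyl group. The ordering is \defn{minuscule} if each $s_k$ is minuscule in $W_{\{s_k,\dots,s_n\}}$. Induced orderings are then minuscule too. Let $P_k$ be the poset of positive roots of $W_{\{s_k,\dots,s_n\}}$ that involve $\alpha_{s_k}$, and let $\mathcal R$ be the disjoint union of the posets $P_k$. The minuscule middle order of~\cite{Sch} is obtained by transporting inclusion along a bijection $\mathcal I$ from $W$ to the lower sets of $\mathcal R$. This bijection, described there as a packing of inversion sets, is given recursively by $\mathcal I(uv)=\mathcal I(u)\sqcup N(v)$.

\begin{prop}\label{pr:packing}
For a minuscule ordering,
$$\Jur(W)=\{w: N(w)\text{ is a lower set of }\mathcal R\}=\{w:\mathcal I(w)=N(w)\}.$$
In particular, $\Jur(W)$ is a subposet of the minuscule middle order.
\end{prop}

\begin{proof}
By Proposition~\ref{pr:lattice}(1) and induction, $\mathcal I(w)=N(w)$ for $w\in\Jur(W)$. This equality implies that $N(w)$ is a lower set.

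Now let $w=uv$ be any element of $W$ such that $N(w)$ is a lower set of $\mathcal R$. By Lemma~\ref{lem:heap}, $N(w)\cap P=uN(v)$ is equal to $N(v')$ for some $v'\in\JW$. Then~\eqref{eq:coset} gives $W_Jw=W_Jv'$, so $v'=v$. Hence $\supp(u)\subset K(v)$ by Lemma~\ref{lem:stab}. Finally $N(u)=N(w)\cap\Phi_J$, so $u\in\Jur(W_J)$ by induction.
\end{proof}

\begin{rmk}\label{rmk:tamari}
Order the generators of the symmetric group from left to right. The condition then says that if $(i,k)$ is an inversion and $i<j<k$, so is $(i,j)$. We recover the Tamari lattice.
\end{rmk}

\section{All Jurassian lattices are polytopal}\label{sec:polytope}

In this section, the finite Coxeter group and the ordering are arbitrary. We build the normal fan by induction, subdividing the cylinder over the fan of $W_J$.

Let $p$ be the orthogonal projection of $V$ onto $V_J=\omega_s^\perp$. The vectors $p(\omega_t)$, $t\in J$, are dual to the simple roots of $W_J$. For $K\subset J$, put
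\begin{align*}
X_K&=\{x\in V:\langle x,\alpha_t\rangle=0\text{ for all }t\in K\},\\
\Gamma_K&=p^{-1}\big(\cone\{p(\omega_t):t\in J\setminus K\}\big),\\
B_K&=\{v\in\JW:K\subset K(v)\}.
\end{align*}
The convex cone $\Gamma_K$ spans $X_K$ and is a union of faces of the Coxeter fan.

\begin{lem}\label{lem:faces}
The maximal faces of the Coxeter fan in $\Gamma_K$ are the simplicial cones $G(v,K)=vC\cap X_K$ for $v\in B_K$, and these are distinct. Two of them share a facet if and only if their indices form a cover relation of $B_K$. Each $v\in B_K$ covers exactly $\des(v)$ elements of $B_K$.
\end{lem}

\begin{proof}
If $v\in B_K$, each $\alpha_t^\perp$ with $t\in K$ supports a wall of $vC$, so $G(v,K)$ is a face of codimension $|K|$.

Conversely, let $G$ be a maximal face in $\Gamma_K$. The roots vanishing on $G$ are those of $\Phi_K$, and the other roots of $\Phi_J^+$ are positive inside $G$. Let $vC$ be the chamber containing $G$ on which $\Phi_K^+$ is positive. Then $v\in\JW$, and the walls of $vC$ through $G$ are the $\alpha_t^\perp$ with $t\in K$. So $v\in B_K$. Moreover $N(v)$ is the set of roots of $P$ that are negative inside $G$, so $G$ determines $v$.

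All roots of $P$ are positive on $\omega_s\in X_K$. So those that define the same hyperplane of $X_K$ always have the same sign on $X_K$. It follows that the indices of two adjacent faces form a cover relation. If $v<v'$ in $B_K$, a generic segment from $G(v,K)$ to $G(v',K)$ passes through a sequence of adjacent faces with increasing indices. This gives the converse.

Finally, the facets of $G(v,K)$ lie on the hyperplanes $(v\alpha_r)^\perp$, where $v\alpha_r$ is not a simple root of $\Phi_K$. Such a facet leads to a smaller index exactly when $-v\alpha_r\in N(v)$, that is, when $r$ is a descent.
\end{proof}

\begin{lem}\label{lem:covers}
The cover relations of $\Jur(W)$ are of two kinds:
\begin{enumerate}
\item $uv\lessdot uv'$, where $v'$ covers $v$ in $B_{\supp(u)}$;
\item $uv\lessdot u'v$, where $u'$ covers $u$ in $\Jur(W_J)$ and $v\in B_{\supp(u')}$.
\end{enumerate}
Each $w\in\Jur(W)$ covers exactly $\des(w)$ elements, and $\des(uv)=\des(u)+\des(v)$.
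\end{lem}

\begin{proof}
Supports increase along the weak order. So if $uv<u'v'$ with $u\ne u'$ and $v\ne v'$, the element $uv'$ belongs to $\Jur(W)$ and lies strictly between them. The two remaining cases follow from Proposition~\ref{pr:lattice}(1). By Lemma~\ref{lem:faces} and induction, $uv$ covers $\des(v)+\des(u)$ elements.

If $r\notin Z(v)$, then $v\alpha_r\in\pm P$, so $r$ is a descent of $uv$ if and only if it is one of $v$. If $r\in Z(v)$, then $v\alpha_r=\alpha_t$ with $t\in K(v)$. In this case $r$ is not a descent of $v$, and it is a descent of $uv$ if and only if $t$ is one of $u$. All descents of $u$ lie in $K(v)$, which gives the last formula.
\end{proof}

\begin{thm}\label{thm:polytope}
The Hasse diagram of $\Jur(W)$ is the graph of a simple $n$-dimensional polytope, oriented by a linear form. In particular, it is regular of degree $n$. The $h$-polynomial of this polytope is $\sum_{w\in\Jur(W)}q^{\des(w)}$.
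\end{thm}

\begin{proof}
We construct a complete simplicial fan in $V$ with maximal cones $D(w)$, $w\in\Jur(W)$, a function $\psi$ and a vector $\xi$ such that:
\begin{enumerate}
\item[(a)] $D(e)=C$, and $\omega_r$ spans a ray of $D(w)$ if and only if $r\notin\supp(w)$;
\item[(b)] $D(w)$ and $D(w')$ share a wall if and only if one of $w,w'$ covers the other;
\item[(c)] $\psi$ is continuous, linear on each cone, and strictly convex across each wall;
\item[(d)] if $w\lessdot w'$, then $\xi$ lies strictly on the side of $D(w)$ with respect to the hyperplane spanned by the common wall.
\end{enumerate}
The theorem follows from these properties and Lemma~\ref{lem:covers}. The case $n=0$ is trivial. Let $D_J(u)$, $\psi_J$ and $\xi_J$ be the data for $W_J$, in the space $V_J$.

\smallskip
\emph{The fan.} Let $u\in\Jur(W_J)$ and $K=\supp(u)$. By (a), the rays of $D_J(u)$ are spanned by the $p(\omega_t)$ with $t\in J\setminus K$, and by a set $E(u)\subset V_J$ of vectors outside $D_J(e)$. We have a direct sum decomposition
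\begin{equation}\label{eq:split}
p^{-1}\big(D_J(u)\big)=\Gamma_K\oplus\cone E(u).
\end{equation}
For $v\in B_K$, we set
$$D(uv)=G(v,K)\oplus\cone E(u).$$
By Lemma~\ref{lem:faces}, these simplicial cones subdivide~\eqref{eq:split}. The preimage of a face of $D_J(u)$ has the form $\Gamma_{K'}\oplus\cone E'$. It is subdivided by the cones $G\oplus\cone E'$, where $G$ runs over the faces of the Coxeter fan in $\Gamma_{K'}$. This does not depend on $u$, so we obtain a complete fan.

\smallskip
\emph{Property} (a). We have $D(e)=G(e,\varnothing)=C$. The vector $\omega_r$ lies in $\Gamma_\varnothing$, which contains no element of $E(u)$. So it spans a ray of $D(uv)$ if and only if it lies in $vC\cap X_K$. This means that $r\notin\supp(v)\cup K=\supp(uv)$.

\smallskip
\emph{Property} (b). A wall either meets the interior of a cone~\eqref{eq:split}, or projects into a wall of the fan of $W_J$. By Lemma~\ref{lem:faces}, the walls of the first kind correspond to the covers (1) of Lemma~\ref{lem:covers}. For the second kind, let $u\lessdot u'$ and $K'=\supp(u')\supset K$. The wall between $D_J(u)$ and $D_J(u')$ has preimage $\Gamma_{K'}\oplus\cone E'$, where $E'=E(u)\cap E(u')$. Its maximal cones are the $G(v,K')\oplus\cone E'$ with $v\in B_{K'}$. Such a cone is the common facet of $D(uv)$ and $D(u'v)$. We obtain exactly the covers (2).

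\smallskip
\emph{Property} (c). Let $\phi_u$ be the linear projection of $V$ onto $X_K$ along the span of $E(u)$. The restrictions of the maps $\phi_u$ to the cones~\eqref{eq:split} agree on common faces, so they define a continuous map $\phi:V\to V$. Put
$$\psi(x)=\psi_J(p(x))+\varepsilon\sum_{\beta\in P}|\langle\beta,\phi(x)\rangle|.$$
Both terms are linear on each $D(uv)$. Across a wall of the first kind, the first term is linear and the sum is strictly convex. Across a wall of the second kind, the first term is strictly convex. So (c) holds for small $\varepsilon>0$.

\smallskip
\emph{Property} (d). Put $\xi=\xi_J+A\omega_s$. The hyperplane spanned by a wall of the second kind contains $\omega_s$, so for these walls (d) is inherited from $\xi_J$. The wall of a cover $uv\lessdot uv'$ spans the kernel of the form $x\mapsto\langle\beta,\phi_u(x)\rangle$, for any $\beta\in N(v')\setminus N(v)$. This form is positive inside $D(uv)$, and also at $\omega_s=\phi_u(\omega_s)$. So (d) holds for large $A$.
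\end{proof}

\section{A Chung--Feller theorem for Weyl groups}\label{sec:CF}

In this section, $W$ is an irreducible Weyl group with Coxeter number $h$, and $s$ is minuscule.

\begin{thm}\label{thm:CF}
There are faces $F_v$ of the cluster complex $\Delta(W)$, indexed by $v\in\JW$, such that every facet contains exactly one of them and the link of $F_v$ is isomorphic to $\Delta(W_{Z(v)})$. Moreover,
\begin{equation}\label{eq:CF}
\Nar(W;q)=\sum_{v\in\JW}q^{\des(v)}\Nar\big(W_{Z(v)};q\big).
\end{equation}
\end{thm}

The idea is that $P$ embeds in every reduced subword for $w_0$, and that each of its elements has only two possible places. The choice of places is a lower set of $P$, hence an element of $\JW$.

\subsection{The lower set of a cluster}
For $r\in S$, let $\epsilon(r)\in\{0,1\}$ be the parity of the distance from $s$ to $r$ in the Dynkin diagram. Let $Q$ be the word with positions
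$$(k,r),\qquad 0\le k\le h+1,\quad k\equiv\epsilon(r)\pmod 2.$$
The position $(k,r)$ carries the letter $r$, and we read the positions by increasing \defn{column} $k$. The letters of a column commute. The first two columns spell a bipartite Coxeter element $c$, and the other $h$ columns spell $\mathbf w_0(c)$. By (F2), we may identify $\Delta(W)$ with $\Delta(Q,w_0)$.

We have $\lambda(\alpha_s)=s$, so Lemma~\ref{lem:heap}(3) gives $\epsilon(\lambda(\beta))\equiv\hgt\beta-1$ for all $\beta\in P$. We can therefore define two positions of $Q$ by
$$\beta^-=(\hgt\beta-1,\lambda(\beta)),\qquad \beta^+=(\hgt\beta+1,\lambda(\beta)).$$
For a lower set $M$ of $P$, we put
$$F_M=\{\beta^-:\beta\text{ minimal in }P\setminus M\}\cup\{\beta^+:\beta\text{ maximal in }M\}.$$

Fix a facet $I$. For a position $z$ with letter $r$, let $v_z\in\JW$ represent the coset $W_Jg$, where $g$ is the product of the used letters before $z$. Since $W_J$ fixes $\omega_s$,
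\begin{equation}\label{eq:label}
\langle\omega_s,\rho(I,z)\rangle=\langle\omega_s,v_z\alpha_r\rangle.
\end{equation}
If $z$ is used, this number is $0$ or $1$. In the first case, reading $z$ does not change the coset. In the second case, it replaces $v_z$ by $v_zr$, and adds to $N(v_z)$ a root with label $r$. Along the word, $N(v_z)$ grows from $\varnothing$ to $P$. So each $\beta\in P$ is added at one used position
$$\iota(\beta)=(k(\beta),\lambda(\beta)),$$
and $N(v_z)$ is the set of $\beta$ such that $\iota(\beta)$ comes before $z$.

\begin{lem}\label{lem:two}
For every $\beta\in P$, we have $\iota(\beta)\in\{\beta^-,\beta^+\}$. The set $M(I)=\{\beta:\iota(\beta)=\beta^-\}$ is a lower set of $P$.
\end{lem}

\begin{proof}
If $\beta'$ covers $\beta$, then $\iota(\beta')$ comes after $\iota(\beta)$. Their letters are adjacent, so $k(\beta')>k(\beta)$. Apply this along a saturated chain from $\alpha_s$ to $\theta$ through $\beta$. We get
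$$\hgt\beta-1\le k(\beta)\le(h+1)-(\hgt\theta-\hgt\beta)=\hgt\beta+2.$$
By parity, $k(\beta)=\hgt\beta\pm1$. If $\beta\notin M(I)$ and $\beta'$ covers $\beta$, then $k(\beta')>\hgt\beta+1=\hgt\beta'$, so $\beta'\notin M(I)$.
\end{proof}

\begin{lem}\label{lem:signs}
Let $M=M(I)$. Then $F_M=\{z\in I:\rho(I,z)\notin\Phi_J\}$. The root $\rho(I,z)$ is positive at the positions $\beta^-$ of $F_M$, and negative at its positions $\beta^+$.
\end{lem}

\begin{proof}
We use~\eqref{eq:label} and the restatement after Lemma~\ref{lem:heap}. Let $z=(k,r)$.

Suppose that $z\in I$ and that~\eqref{eq:label} equals $1$. Then some $\beta$ with label $r$ is minimal in $P\setminus N(v_z)$. The position $\iota(\beta)$ has letter $r$ and comes strictly after $z$, because $z$ is not used. So $k\le k(\beta)-2\le\hgt\beta-1$. On the other hand $k\ge\hgt\beta-1$. This is clear if $\beta=\alpha_s$. Otherwise, each lower cover of $\beta$ is added before $z$, with an adjacent letter, in a column at least $\hgt\beta-2$. Hence $z=\beta^-$ and $\iota(\beta)=\beta^+$, and all lower covers of $\beta$ are added in column $\hgt\beta-2$. Thus $\beta$ is minimal in $P\setminus M$.

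Conversely, let $\beta$ be minimal in $P\setminus M$, and let $z=\beta^-$. The lower covers of $\beta$ are added before $z$, and $\beta$ is added after $z$. So $v_z\alpha_r=\beta$, and~\eqref{eq:label} equals $1$. The position $z$ is not used, since otherwise it would add $\beta$.

Suppose now that~\eqref{eq:label} equals $-1$. Then some $\beta$ with label $r$ is maximal in $N(v_z)$, so $k\ge k(\beta)+2\ge\hgt\beta+1$. On the other hand $k\le\hgt\beta+1$. If $\beta=\theta$, this follows from $k\le h+1$ and parity. Otherwise, each upper cover of $\beta$ is added after $z$, with an adjacent letter, in a column at most $\hgt\beta+2$. Hence $z=\beta^+$ and $\iota(\beta)=\beta^-$, and all upper covers of $\beta$ are added in column $\hgt\beta+2$. Thus $\beta$ is maximal in $M$.

Conversely, let $\beta$ be maximal in $M$, and let $z=\beta^+$. Then $\beta$ is added before $z$, and its upper covers are added after $z$. So~\eqref{eq:label} equals $-1$. The root $\rho(I,z)$ is negative, so $z\in I$.
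\end{proof}

\begin{lem}\label{lem:star}
For a facet $I$ and a lower set $M$ of $P$, we have $F_M\subset I$ if and only if $M=M(I)$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:signs} gives one direction. Assume that $F_M\subset I$. A minimal element $\beta$ of $M(I)\setminus M$ would be minimal in $P\setminus M$. Then $\beta^-$ would belong to $I$, although $\beta^-=\iota(\beta)$ is used. A maximal element $\beta$ of $M\setminus M(I)$ would be maximal in $M$. Then $\beta^+$ would belong to $I$, although $\beta^+=\iota(\beta)$ is used. So both differences are empty.
\end{proof}

\subsection{The links}
A \defn{slice} is a set of positions $\{(f(r),r):r\in S\}$ of $Q$ such that $|f(r)-f(r')|=1$ whenever $r$ and $r'$ are adjacent. Up to commutations, the positions $(k,r)$ with $k<f(r)$ form a prefix of $Q$. Rotate its letters one at a time. By (F3), we reach a word $c'\,\mathbf w_0(c')$ in which the slice has become the prefix $c'$. Hence, by (F2):
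\begin{enumerate}
\item[(F4)] For every slice and every $Z\subset S$, the positions of the slice with letters outside $Z$ form a face whose link is isomorphic to $\Delta(W_Z)$.
\end{enumerate}

\begin{lem}\label{lem:slice}
Let $v\in\JW$. Then $F_{N(v)}$ consists of the positions of a slice whose letters are outside $Z(v)$.
\end{lem}

\begin{proof}
Put $\mu=v^{-1}\omega_s$, $\mu_r=\langle\mu,\alpha_r\rangle$ and $Z=Z(v)$. The set $F_{N(v)}$ has exactly one position $(f(r),r)$ for each $r\notin Z$, and no other. It is $(v\alpha_r)^-$ if $\mu_r=1$, and $(-v\alpha_r)^+$ if $\mu_r=-1$. Extend the height linearly, and recall that $v\alpha_r$ is simple for $r\in Z$. We get
\begin{equation}\label{eq:height}
\hgt(v\alpha_r)=\begin{cases}1+\mu_rf(r)&\text{if }r\notin Z,\\ 1&\text{if }r\in Z.\end{cases}
\end{equation}

Consider a path of length $d\ge1$ in the Dynkin diagram, with ends $r,r'\notin Z$ and all inner nodes in $Z$. The sum $\gamma$ of the simple roots along this path is a root. The number $\langle\mu,\gamma\rangle=\mu_r+\mu_{r'}$ is even and lies in $\{-1,0,1\}$, so it vanishes. Say $\mu_r=1$ and $\mu_{r'}=-1$.

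The root $v\gamma$ lies in $\Phi_J$, and it is positive because $v^{-1}\Phi_J^+\subset\Phi^+$. We claim that it is simple. Otherwise it is a sum of two roots of $\Phi_J^+$, so $\gamma$ is a sum of two positive roots orthogonal to $\mu$. Roots have connected supports, so each summand is the sum along a subpath containing exactly one end. Its pairing with $\mu$ is then $\pm1$, a contradiction.

Summing~\eqref{eq:height} along the path now gives $1=d+1+f(r)-f(r')$, so $|f(r)-f(r')|=d$. The diagram is a tree, so the triangle inequality yields $|f(r)-f(r')|\le\dist(r,r')$ for all $r,r'\notin Z$. For $x\in S$, define
$$\tilde f(x)=\max\Big(\epsilon(x),\ \max_{r\notin Z}\big(f(r)-\dist(r,x)\big)\Big).$$
This function extends $f$ and takes its values in $[0,h]$. Every term of the maximum has the parity of $\epsilon(x)$, and changes by $1$ along each edge. So the same holds for $\tilde f$, which therefore defines the required slice.
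\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CF}]
Put $F_v=F_{N(v)}$. By Lemma~\ref{lem:slice} and (F4), it is a face with link isomorphic to $\Delta(W_{Z(v)})$. By Lemmas~\ref{lem:heap}(1) and~\ref{lem:star}, every facet contains exactly one $F_v$.

Let $I$ be a facet containing $F_v$. By Lemma~\ref{lem:signs}, the number of $z\in F_v$ with $\rho(I,z)<0$ is the number of maximal elements of $N(v)$, which is $\des(v)$. Deleting $F_v$ from $Q$ does not change $\rho(I,z)$ at the other positions. By (F1) applied to the link, the facets containing $F_v$ contribute $q^{\des(v)}\Nar(W_{Z(v)};q)$ to the $h$-polynomial. Summing over $v$ gives~\eqref{eq:CF}.
\end{proof}

By multiplicativity,~\eqref{eq:CF} also holds for reducible $W$. Setting $q=1$ and $\mu=v^{-1}\omega_s$ gives~\eqref{eq:intro}.

\begin{rmk}
For the symmetric group on $m$ letters and its $k$-th coweight, $\mu$ is a binary word of length $m$ with $k$ ones. The number $\Cat(W_{Z(\mu)})$ is the product of the Catalan numbers indexed by the lengths of the runs of $\mu$. It counts the paths with $2m$ steps, ending on the axis, whose $i$-th up step is below the axis exactly when the $i$-th letter of $\mu$ is a one. So~\eqref{eq:intro} is the Chung--Feller theorem. In type $E_6$, it reads
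$$833=2\,(182+42+20+10+28+14+5+42+8+10+14+4)+50+5+20.$$
\end{rmk}

\section{Properties of Jurassian lattices}\label{sec:properties}

In this section, $W$ is a Weyl group with a minuscule ordering.

\subsection{Enumeration}

\begin{thm}\label{thm:catalan}
We have $\sum_{w\in\Jur(W)}q^{\des(w)}=\Nar(W;q)$. In particular, $\Jur(W)$ has $\Cat(W)$ elements, and its polytope has the same $f$-vector as the generalized associahedron of $W$.
\end{thm}

\begin{proof}
Call the sum $H(W)$. By Proposition~\ref{pr:lattice}(2) and Lemma~\ref{lem:covers},
$$H(W)=\sum_{v\in\JW}q^{\des(v)}H\big(W_{K(v)}\big).$$
Each $K(v)$ is a proper subset of $S$ with a minuscule ordering, and $W_{K(v)}\cong W_{Z(v)}$. We conclude by induction and~\eqref{eq:CF}. The statement on $f$-vectors follows from Theorem~\ref{thm:polytope}.
\end{proof}

\begin{rmk}
The hypothesis on the ordering cannot be dropped. In type $D_4$ with the central node first, the orbit of $\omega_s$ is the root system. Its positive half contributes $1+3\cdot4+3\cdot1+3\cdot2+1+8=31$ elements. So $\Jur(W)$ has $62$ elements, while $\Cat(D_4)=50$.
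\end{rmk}

The polytope is an associahedron in the situation of Remark~\ref{rmk:tamari}, since a simple polytope is determined by its graph~\cite{Zie}. This fails for other orderings, already in type $A$.

\begin{prop}
Label the nodes of $A_4$ by $1,2,3,4$ along the diagram. For the ordering $1,3,2,4$, the polytope of Theorem~\ref{thm:polytope} is not combinatorially equivalent to the associahedron.
\end{prop}

\begin{proof}
Here $J=\{2,3,4\}$, and the first element of $J$ is $3$. In the fan of $W_J$, the ray spanned by $-p(\omega_3)$ lies in exactly four maximal cones. They are indexed by the products of an element of $W_{\{2,4\}}$ with the longest element of ${}^{\{2,4\}}W_J$, and these products have support $J$. The set $B_J$ has two elements, because $W_J$ is transitive on $P$. So this ray lies in eight maximal cones of the fan of $W$, and the polytope has a facet with eight vertices. Every facet of the associahedron of type $A_4$ has $10$ or $14$ vertices.
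\end{proof}

\subsection{Doublings}
The next property is the one that~\cite{Sch} announces as established for its lattices. We prove it for Definition~\ref{def:jur}.

\begin{prop}
The lattice $\Jur(W)$ is congruence-uniform and extremal.
\end{prop}

\begin{proof}
Let $P'$ be a lower set of $P$. Let $L(P')$ be the set of pairs $(u,M)$, ordered componentwise, where $u\in\Jur(W_J)$ and $M$ is a lower set of $P'$ such that
$$\beta\in M,\quad t\in\supp(u),\quad\beta+\alpha_t\in P'\quad\Longrightarrow\quad\beta+\alpha_t\in M.$$
We have $L(\varnothing)\cong\Jur(W_J)$. A generator $t\in J$ reverses each $\alpha_t$-string in $P$, so a lower set is stable under $t$ if and only if it is a union of such strings. Hence $L(P)\cong\Jur(W)$ by Lemmas~\ref{lem:heap} and~\ref{lem:stab}.

Let $\gamma$ be minimal in $P\setminus P'$. Let $A$ be the set of elements of $P$ strictly below $\gamma$, and put $T=\{t\in J:\gamma-\alpha_t\in P\}$. For distinct $r,t\in T$, we have $\gamma-\alpha_r-\alpha_t\in P$. Indeed, in the semisimple Lie algebra of $\Phi$, take the Chevalley generators $e_r,f_t$ and a root vector $x$ of weight $\gamma-\alpha_r$. Then $[e_r,[f_t,x]]=[f_t,[e_r,x]]\neq0$, so $[f_t,x]\ne0$.

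Let $(u,M)\in L(P')$. The pair $(u,M\cup\{\gamma\})$ belongs to $L(P'\cup\{\gamma\})$ if and only if $A\subset M$. The pair $(u,M)$ belongs to it unless $\gamma-\alpha_t\in M$ for some $t\in T\cap\supp(u)$. In this exceptional case, $M$ contains $\gamma-\alpha_r-\alpha_t$, and therefore $\gamma-\alpha_r$, for every other $r\in T$. So $A\subset M$. It follows that $L(P'\cup\{\gamma\})$ is the doubling in $L(P')$ of the interval from $(e,A)$ to $(u_T,P')$, where $u_T$ is the longest element of $W_{J\setminus T}$.

By induction, $\Jur(W)$ arises from a point by $|\Phi^+|$ doublings of intervals. It also has a chain of length $|\Phi^+|$: increase $M$ from $\varnothing$ to $P$ with $u=e$, then follow a longest chain of $\Jur(W_J)$. Hence it is extremal.
\end{proof}

\subsection{The tilting interval}
By property (a) in the proof of Theorem~\ref{thm:polytope}, a vertex avoids all facets through $e$ exactly when it has full support. The tilting modules of a Dynkin quiver correspond to the \defn{positive clusters}, which are those with no negative simple root.

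\begin{prop}
Let $W$ be irreducible. The elements of full support in $\Jur(W)$ form an interval $[c,w_0]$, where $c$ is a Coxeter element. They are as many as the positive clusters.
\end{prop}

\begin{proof}
We first show that $uv\in\Jur(W)$ has full support only if $v$ does. If $v=e$, then $s\notin\supp(uv)$. If $v\ne e$ and $\supp(v)\ne S$, choose $t\notin\supp(v)$ adjacent to $\supp(v)$. Then $t\in J$. The vector $\alpha_t$ is antidominant for $W_{\supp(v)}$, so its stabilizer in this group is generated by the nodes not adjacent to $t$. Thus $v^{-1}\alpha_t\ne\alpha_t$. This root involves $\alpha_t$, so it is not simple. Hence $t\notin K(v)$, and $t\notin\supp(uv)$.

For $r\in S$, let $\gamma_r$ be the sum of the simple roots along the path from $s$ to $r$. It is the least element of $P$ that involves $\alpha_r$, so $r\in\supp(v)$ if and only if $\gamma_r\in N(v)$. The $n$ roots $\gamma_r$ form a lower set $N(c)$ of $P$. The element $c$ has length $n$ and full support, so it is a Coxeter element. We conclude that $uv$ has full support if and only if $uv\ge c$.

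By Proposition~\ref{pr:lattice}(2), Theorem~\ref{thm:catalan} and inclusion-exclusion, the interval has $\sum_{K\subset S}(-1)^{|S\setminus K|}\Cat(W_K)$ elements. By (F2), the same sum counts the positive clusters.
\end{proof}

\section{Perspectives}

Our proof gives a recursive bijection between $\Jur(W)$ and the clusters. The lower sets of the root poset form another subposet of size $\Cat(W)$ in the same middle order~\cite{Sch}, and we have no direct bijection with them. A uniform bijective proof of~\eqref{eq:intro} for these lower sets would match them with the clusters in every Weyl group that has a minuscule ordering.

We do not know whether $\Jur(W)$ has at least $\Cat(W)$ elements for every ordering. It would also be interesting to compare minuscule Jurassian lattices with Cambrian lattices through finer invariants, such as the orbits of rowmotion, which are preserved among alt Tamari lattices~\cite{ABC}.

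\end{document}
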